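# A short proof of the descent basis theorem for Δ-Springer modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chou and Hanada proved that shuffles of descent words index a monomial basis of Griffin's ring $R_{n,\lambda,s}$. The hard step is counting the shuffles. We do this with a sweep of beads on an abacus, which is injective because it is a product of involutions. The resulting proof of the basis theorem quotes no other result, uses no tableaux, and works over $\mathbb Z$. A supplement deduces the tableau form of the basis and the graded Frobenius character.

## 1. Introduction

Fix $s\ge1$ and a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_s\ge0)$ of $k\le n$, with conjugate $\lambda'$. Put
$$p_j(\lambda)=\sum_r\max(\lambda_r-j,0)=\lambda'_{j+1}+\lambda'_{j+2}+\cdots .$$
For $S\subseteq[n]$, let $e_h(S)$ be the elementary symmetric polynomial of degree $h$ in the variables $x_i$, $i\in S$. Griffin's ring [G] is $R=R_{n,\lambda,s}=\mathbb Z[x_1,\dots,x_n]/I$, where $I=I_{n,\lambda,s}$ is generated by
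$$x_1^s,\dots,x_n^s\qquad\text{and}\qquad e_h(S)\ \text{ for }\ h>|S|-p_{n-|S|}(\lambda).$$

A *descent word* of length $\ell$ is the exponent vector of a Garsia–Stanton monomial $\prod_{\sigma_j>\sigma_{j+1}}x_{\sigma_1}\cdots x_{\sigma_j}$, where $\sigma\in\mathfrak S_\ell$. Let $\mathcal D=\mathcal D_{n,\lambda,s}$ be the set of words $a\in\{0,\dots,s-1\}^n$ for which there are disjoint sets $A_1,\dots,A_{\lambda_1}\subseteq[n]$ such that $|A_j|=\lambda'_j$ and each subword $a|_{A_j}$ is a descent word.

**Theorem A.** *The monomials $x^a$, $a\in\mathcal D$, form a $\mathbb Z$-basis of $R$.*

Tensoring with $\mathbb Q$ gives the main theorem of Chou and Hanada [CH, Theorem A].

### Previous proofs

The case of the coinvariant algebra is due to Garsia and Stanton [GS]. The case $\lambda=(1^k)$, $s=k$ is due to Haglund, Rhoades and Shimozono [HRS].

Carlsson and Chou [CC] proved the Garsia–Procesi case $k=n$. Their proof of linear independence is elementary. However, one word can admit many choices of the sets $A_j$, and they describe counting $\mathcal D$ as "surprisingly difficult". Their count uses the compositional shuffle theorem. Hanada [H] then described the same basis by catabolizability, connecting it with Lascoux's formula for Hall–Littlewood polynomials.

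The only proof of the general case that I know is that of [CH]. It extends the independence argument of [CC], and it counts $\mathcal D$ by a sequence of bijections ending in the battery-powered tableaux of Gillespie and Griffin [GG]. The count relies on Hanada's theorem, Blasiak's insertion algorithm, the Schensted correspondence, and Lascoux's standardization map extended to skew shapes.

### What is new

Let $\mathcal W=\mathcal W_{n,\lambda,s}$ be the set of words in $\{0,\dots,s-1\}^n$ in which each letter $r$ occurs at least
$$m_r:=\lambda_{s-r}$$
times. These words encode Griffin's ordered set partitions. Note that $m_0\le m_1\le\dots\le m_{s-1}$. We prove three statements.

1. An explicit permutation $\Phi$ of $\{0,\dots,s-1\}^n$ maps $\mathcal W$ into $\mathcal D$ (§2).
2. A linear map $R\to\mathbb Z^{\mathcal D}$ sends the monomials $x^a$, $a\in\mathcal D$, to a basis (§3).
3. The abelian group $R$ is generated by $|\mathcal W|$ elements (§4).

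The first statement is the new one. It rests on one pigeonhole argument, Lemma 2, which replaces all the counting machinery listed above, even when $k=n$. The second is the Carlsson–Chou argument, written without induction. The third is the filtration of Tanisaki [T], Garsia–Procesi [GP] and Griffin [G]. All three are proved in full, so §§2–4 are a self-contained proof of Theorem A.

Section 5 is not needed for Theorem A. It recovers the tableau indexing of the basis and the character formula [CH, Theorem B]. The results of [CH] on battery-powered tableaux and higher Specht polynomials are not treated here.

The encoding below is James's abacus, and our chains are analogues of the $n$-bounded sets of [KLMW]. The sweep was suggested by the combinatorial $R$-matrix [NY] and by the carrier of the box-ball system [TM]. No result from these papers is used.

## 2. The sweep

All intervals are intervals of integers. Represent a word $a\in\mathbb Z_{\ge0}^n$ by $n$ *beads*, at the heights
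$$t_i=na_i+n+1-i\qquad(1\le i\le n).$$
This identifies words with sets of positive integers that have exactly one element in each residue class modulo $n$. The letters equal to $r$ become the beads in $(rn,rn+n]$.

A *chain* is a set $\{c_1<\dots<c_\ell\}$ of positive integers, possibly empty, whose *gaps* $c_1-0,\ c_2-c_1,\ \dots,\ c_\ell-c_{\ell-1}$ are all at most $n$.

**Lemma 1.** *The subword $a|_A$ is a descent word if and only if $\{t_i:i\in A\}$ is a chain.*

*Proof.* By definition, $a|_A$ is a descent word if and only if $A$ can be listed as $\sigma_1,\dots,\sigma_\ell$ so that $a_{\sigma_\ell}=0$ and $a_{\sigma_j}-a_{\sigma_{j+1}}$ is $1$ when $\sigma_j>\sigma_{j+1}$ and $0$ otherwise. These conditions say exactly that $t_{\sigma_\ell}$ and all the differences $t_{\sigma_j}-t_{\sigma_{j+1}}$ lie in $[1,n]$. ∎

Fix a threshold $m\ge0$. For $u\ge1$, the *toggle* $\tau_u$ acts as follows.

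> If the open interval $(u,u+n)$ contains fewer than $m$ beads, exchange the contents of the heights $u$ and $u+n$. Otherwise do nothing.

A toggle preserves residues and does not change the beads that it counts. It is therefore an involution on words. The *$r$-th sweep* applies $\tau_{rn},\tau_{rn-1},\dots,\tau_1$, in this order.

**Lemma 2.** *Suppose a word has disjoint chains of beads $C_1,\dots,C_m$ in $[1,rn]$, and at least $m$ beads in $(rn,rn+n]$. After the $r$-th sweep with threshold $m$, it has disjoint chains of beads of sizes $|C_1|+1,\dots,|C_m|+1$ in $[1,rn+n]$. No bead moves up during this sweep.*

*Proof.* Beads above $rn+n$ play no part, so ignore them. For $u\ge0$, call a set of beads *$u$-good* if it is either

- (a) a chain that meets $(u,u+n]$, or
- (b) a chain in $[1,u]$ together with one bead in $(u,u+n]$.

Adding a different bead of $(rn,rn+n]$ to each $C_j$ gives disjoint $rn$-good sets of the required sizes. Every $0$-good set is a chain. So it suffices to prove the following for $u\ge1$: if there are disjoint $u$-good sets $G_1,\dots,G_m$, then after applying $\tau_u$ there are disjoint $(u-1)$-good sets of the same sizes.

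A $u$-good chain cannot jump over $[u,u+n)$, so it is $(u-1)$-good. A $u$-good set that is not a chain has type (b) and does not contain $u$. It is therefore $(u-1)$-good unless its top bead is $u+n$.

Suppose first that every $G_j$ is $(u-1)$-good. Then each $G_j$ meets both $(u,u+n]$ and $[u,u+n)$. Since $u$ and $u+n$ are not both beads, each $G_j$ meets $(u,u+n)$. Thus $\tau_u$ does nothing, and we keep the same sets.

Otherwise exactly one set fails, say $G_1=C\cup\{u+n\}$ with $C$ a chain in $[1,u)$. We repair it by replacing $u+n$ with a bead in $[u,u+n)$. There are three cases.

- *The interval $(u,u+n)$ contains fewer than $m$ beads.* Then $\tau_u$ moves $u+n$ down to $u$, which repairs $G_1$. This is the only case in which a bead moves.

- *It contains at least $m$ beads, one of which lies in no $G_j$.* Use that bead.

- *It contains at least $m$ beads, all in $G_2\cup\dots\cup G_m$.* Some $G_j$ contains two of them, say $y'<y$, so $G_j$ has type (a). Give $y$ to $G_1$, and give $u+n$ to $G_j$. The new $G_j$ is a chain, because it contains $y'$ and $u+n$, and $y'<y<u+n<y'+n$. It is $(u-1)$-good because it contains $y'$. ∎

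Let $\Phi$ perform the sweeps $r=0,1,\dots,s-1$ in this order, using the threshold $m_r$ in the $r$-th sweep. (The $0$-th sweep does nothing.)

**Proposition 3.** *The map $\Phi$ sends $\mathcal W$ injectively into $\mathcal D$.*

*Proof.* Every toggle used involves only heights at most $sn$. Hence $\Phi$ is a product of involutions of $\{0,\dots,s-1\}^n$, and is injective.

Start with a word in $\mathcal W$. We claim that after the $r$-th sweep, $[1,rn+n]$ contains disjoint chains $C_1,\dots,C_{m_r}$ with
$$|C_j|=\#\{i\le r: m_i\ge j\}.$$
The earlier sweeps do not touch heights above $rn$, so the $r$-th sweep begins with at least $m_r$ beads in $(rn,rn+n]$. By induction we have $m_{r-1}\le m_r$ chains in $[1,rn]$, or none if $r=0$. Add empty chains to bring their number to $m_r$, and apply Lemma 2. This proves the claim.

For $r=s-1$ the sizes are $\lambda'_j$, so the final word is in $\mathcal D$ by Lemma 1. ∎

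**Example.** Take $n=4$, $s=3$ and $\lambda=(2,1,0)$, so $(m_0,m_1,m_2)=(0,1,2)$. The word $1212\in\mathcal W$ has beads $\{6,8,9,11\}$. Sweep $1$ moves $6$ to $2$. Sweep $2$ moves $9$ to $5$ and then $8$ to $4$. The result $\{2,4,5,11\}$ is the word $0201$, and it contains the chains $\{2,5\}$ and $\{4\}$.

## 3. Independence

The *descent order* $\prec$ compares two words of equal length first by their decreasing rearrangements, lexicographically, and breaks ties lexicographically. Equivalently, it is the lexicographic order on the vectors $(\dots,N_2,N_1;a_1,\dots,a_n)$, where $N_c$ counts the letters of $a$ equal to $c$. These vectors add when we add words with disjoint supports. Hence, for any set partition of $[n]$,
$$b|_A\succeq a|_A\ \text{ for every block }A\quad\Longrightarrow\quad b\succeq a.\tag{1}$$

The next lemma is the classical straightening argument of [A, ABR].

**Lemma 4.** *For each $n$ and each descent word $d$ of length $n$, there is a linear map $\psi_d:\mathbb Z[x_1,\dots,x_n]\to\mathbb Z$ that vanishes on the ideal $(e_1,\dots,e_n)$, vanishes on $x^b$ for $b\prec d$, and sends $x^d$ to $1$.*

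*Proof.* Let $\mu$ be a partition with at most $n$ parts. Form the word $d\oplus\mu$ by adding $\mu_j$ to the letter of $d$ that has the $j$-th highest bead. This keeps the beads in order and lengthens the $j$-th gap from the top by $n(\mu_j-\mu_{j+1})$. Every positive integer is uniquely an element of $[1,n]$ plus a nonnegative multiple of $n$. So, by Lemma 1, every word in $\mathbb Z_{\ge0}^n$ equals $d\oplus\mu$ for exactly one pair $(d,\mu)$.

Let $M_\mu$ be the monomial symmetric polynomial. Then $x^dM_\mu=\sum_\beta x^{d+\beta}$, summed over the distinct rearrangements $\beta$ of $\mu$. Suppose that $t_i>t_j$ for the word $d$, but $\beta_i<\beta_j$. Exchanging $\beta_i$ and $\beta_j$ then increases $d+\beta$ in the descent order:

- If $d_i>d_j$, the new letter $d_i+\beta_j$ exceeds both old letters.
- If $d_i=d_j$, then $i<j$, and the exchange moves the larger letter to the left.

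So the largest monomial of $x^dM_\mu$ is $x^{d\oplus\mu}$, with coefficient $1$.

The products $x^dM_\mu$ therefore form a basis of the polynomial ring, and each $x^b$ is a combination of those with $d\oplus\mu\preceq b$. Multiplying a basis element by $e_h$, $h\ge1$, gives a combination of basis elements with $\mu\neq\varnothing$. Let $\psi_d$ take the coefficient of $x^dM_\varnothing$. ∎

**Proposition 5.** *For each $a\in\mathcal D$ there is a linear map $\phi_a:R\to\mathbb Z$ with $\phi_a(x^a)=1$ and $\phi_a(x^b)=0$ for all $b\prec a$.*

*Proof.* Choose sets $A_j$ as in the definition of $\mathcal D$, and let $B$ be the complement of their union. Define a linear map on the polynomial ring by
$$\phi_a(x^b)=\prod_j\psi_{a|_{A_j}}\big(x^{b|_{A_j}}\big)\prod_{i\in B}\delta_{a_i,b_i}.$$
It takes the stated values by Lemma 4 and (1). It vanishes on the ideal $J$ generated by the $e_h(A_j)$ with $h\ge1$ and the $x_i^s$ with $i\in B$. It remains to show that $I\subseteq J$.

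Work modulo $J$. If $i\in A_j$, then $x_i$ is a root of $\prod_{l\in A_j}(z-x_l)=z^{|A_j|}$. Since $|A_j|\le s$, we get $x_i^s=0$.

Now let $S\subseteq[n]$. At most $n-|S|$ of the sets $A_j$ are not contained in $S$. Those that are contained in $S$ therefore have total size at least $p_{n-|S|}(\lambda)$. Each of them contributes the factor $1$ to
$$\prod_{i\in S}(1+x_iz)=\sum_h e_h(S)z^h.$$
Hence $e_h(S)=0$ for $h>|S|-p_{n-|S|}(\lambda)$. ∎

## 4. Generators, and the end of the proof

**Proposition 6.** *The abelian group $R_{n,\lambda,s}$ is generated by $|\mathcal W_{n,\lambda,s}|$ elements.*

*Proof.* Use induction on $n$, allowing $|\lambda|>n$. In that case $\mathcal W$ is empty, and $R=0$ because $1=e_0([n])\in I$. The case $n=|\lambda|=0$ is also clear.

For $1\le r\le s$, form $\lambda^{(r)}$ by replacing $\lambda_r$ with $\max(\lambda_r-1,0)$ and sorting. Classifying words by their last letter gives
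$$|\mathcal W_{n,\lambda,s}|=\sum_{r=1}^s|\mathcal W_{n-1,\lambda^{(r)},s}|.$$
Since $x_n^s=0$, the ring $R$ has a filtration with quotients $x_n^{r-1}R/x_n^rR$ for $1\le r\le s$. Each quotient is a cyclic module over $\mathbb Z[x_1,\dots,x_{n-1}]$. It suffices to show that $I_{n-1,\lambda^{(r)},s}$ annihilates the $r$-th one.

This is clear for the generators $x_i^s$. Consider a generator $e_h(S)$, so that $S\subseteq[n-1]$ and $h>|S|-p_j(\lambda^{(r)})$, where $j=n-1-|S|$. The relations $e_g(S\cup\{n\})=0$ in $R$ give
$$e_g(S)=-x_ne_{g-1}(S)\qquad\text{for }g>|S|+1-p_j(\lambda).\tag{2}$$

If $\lambda_r>j$, then $p_j(\lambda^{(r)})=p_j(\lambda)-1$. So (2) applies with $g=h$, and $x_n^{r-1}e_h(S)\in x_n^rR$.

If $\lambda_r\le j$, then $p_j(\lambda^{(r)})=p_j(\lambda)$. So (2) applies to all $g>h$, and $x_n^{r-1}e_h(S)=\pm e_{h+r-1}(S)$. Moreover $p_j(\lambda)-p_{j+1}(\lambda)=\lambda'_{j+1}\le r-1$. Thus $h+r-1>|S|-p_{j+1}(\lambda)$, and $e_{h+r-1}(S)=0$ in $R$. ∎

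**Proof of Theorem A.** By Proposition 5, the matrix $(\phi_a(x^b))_{a,b\in\mathcal D}$ is unitriangular. So $\phi=(\phi_a)_{a\in\mathcal D}$ sends the monomials $x^b$, $b\in\mathcal D$, to a basis of $\mathbb Z^{\mathcal D}$. With Proposition 6 we obtain surjections
$$\mathbb Z^{\mathcal W}\longrightarrow R\xrightarrow{\ \phi\ }\mathbb Z^{\mathcal D}.$$
Proposition 3 gives $|\mathcal W|\le|\mathcal D|$. So the composite is an isomorphism, and hence so is $\phi$. ∎

The proof also shows that $\Phi:\mathcal W\to\mathcal D$ is a bijection.

## 5. Supplement: tableaux and the graded character

For $w\in\mathfrak S_n$, label each entry $j$ of $w$ by the number of $i<j$ such that $i+1$ is to the left of $i$. Let $d(w)$ be the word of labels read from right to left. This is the reversed cocharge word of $w$. It is the unique descent word whose $j$-th lowest bead belongs to position $n+1-w^{-1}(j)$ for every $j$.

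Let $(P(w),Q(w))$ be the Schensted pair of $w$, and let $|_k$ denote restriction to the entries $1,\dots,k$. We use the standard facts [S, Chapter 7]
$$P(w|_k)=P(w)|_k,\qquad \operatorname{Des}P(w)=\operatorname{Des}(w^{-1}),\qquad \operatorname{Des}Q(w)=\operatorname{Des}(w).$$
If $T=P(w)$, the largest letter of $d(w)$ is therefore $\operatorname{des}T$, and the sum of its letters is $\operatorname{cocharge}T=\sum_{i\in\operatorname{Des}T}(n-i)$.

As in [CH], we work with the *catabolizability type* $\operatorname{ctype}T$ through Blasiak's algorithm. Start with the word $d(w)$ and the empty Young diagram. Repeatedly remove the first letter $c$ of the word. If a cell can be added to row $c+1$, add it. Otherwise append $c+1$ to the word. Blasiak [B] proved that this process terminates with the diagram $\operatorname{ctype}P(w)$.

Let $\Sigma$ be the set of pairs $(T,\mu)$, where $T$ is a standard tableau of size $n$ and $\mu$ is a partition with at most $n-k$ parts, such that
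$$\operatorname{ctype}(T|_k)\trianglerighteq\lambda\qquad\text{and}\qquad\operatorname{des}T+\mu_1<s.$$

**Theorem B** (Chou–Hanada).

1. *The map $(w,\mu)\mapsto d(w)\oplus\mu$ is a bijection from $\{(w,\mu):(P(w),\mu)\in\Sigma\}$ to $\mathcal D$.*
2. $\displaystyle \operatorname{Frob}_q(R\otimes\mathbb Q)=\sum_{(T,\mu)\in\Sigma}q^{\operatorname{cocharge}T+|\mu|}\,s_{\operatorname{sh}T}.$

The word $d(w)\oplus\mu$ is written $\operatorname{rev}(\operatorname{cc}(w,\mu))$ in [CH], so part 1 gives their "cocharge version" of Theorem A.

We need two lemmas. The first is Hanada's theorem [H], which we reprove directly. The *shape* of a family of disjoint sets is the partition whose column lengths are their sizes.

**Lemma 7.** *Let $w\in\mathfrak S_n$ and $\lambda\vdash n$. The beads of $d(w)$ split into chains of shape $\lambda$ if and only if $\operatorname{ctype}P(w)\trianglerighteq\lambda$.*

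*Proof.* In terms of beads, the algorithm starts with all beads *live* and alternates two steps.

- *Freeze.* If a live bead has height $rn$ and some column has length $r-1$, freeze the bead and assign it to the leftmost such column.
- *Move.* Raise every live bead by $1$.

The live beads stay distinct modulo $n$, so at most one of them is at a multiple of $n$.

Call a sequence of beads a *path* if, starting from height $0$, it rises by at most $n$ at each step. It may fall by any amount. A set of beads can be listed as a path if and only if its heights form a chain. In that case, given beads of the set at heights $n,2n,\dots,rn$ can be listed first: follow them by the higher beads in increasing order, and then by the rest in decreasing order.

*If.* The beads of one column are frozen after $\theta_1<\theta_2<\cdots$ moves. Their original heights $rn-\theta_r$ thus form a path. This splits the beads into chains of shape $\operatorname{ctype}P(w)$. To go down in dominance order, it suffices to turn two chains of sizes $\ell\ge\ell'\ge1$ into chains of sizes $\ell+1$ and $\ell'-1$. Take the chain with the lower top, keep its lowest $\ell'-1$ beads, and give the rest to the other chain.

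*Only if.* We maintain a splitting of all the beads into paths $Z_1,Z_2,\dots$, possibly empty, of shape $\trianglerighteq\lambda$. We require that the frozen beads of $Z_j$ are exactly those of column $j$, and that they come first, in increasing order. Such a splitting exists at the start by hypothesis. At the end its shape is $\operatorname{ctype}P(w)$.

A move can increase the rise only at the step into the first live bead of a path. That rise could exceed $n$ only if the bead had height $rn$ and followed $r-1$ frozen beads. But such a bead would just have been frozen.

Now suppose a bead $y$ of height $rn$ is assigned to column $j$. If $y\in Z_j$, relist $Z_j$ as above. Otherwise write $Z_j=EV$, where $E$ consists of its $r-1$ frozen beads. Write the path containing $y$ as $Z_i=FU$, where $U$ begins with $y$. The path $F$ ends at height at least $(r-1)n$, counting an empty path as ending at $0$. So $|F|\ge|E|$, and both $EU$ and $FV$ are paths.

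If $|U|\ge|V|$, replace $Z_j,Z_i$ by $EU,FV$. The new lengths lie between the old ones, so the shape rises weakly in dominance order.

If $|U|<|V|$, write $U=u_1\cdots u_g$ and $V=v_1\cdots v_h$. Comparing heights, we have $u_1\ge v_1$. Take the largest $f\le g$ with $u_f\ge v_f$, and replace $Z_j,Z_i$ by
$$E\,u_1\cdots u_f\,v_{f+1}\cdots v_h,\qquad F\,v_1\cdots v_f\,u_{f+1}\cdots u_g .$$
These are paths, because $u_f\ge v_f$ and, if $f<g$, $u_{f+1}<v_{f+1}$. The lengths are unchanged. ∎

**Lemma 8.** *On $\mathcal W$, the map $\Phi$ preserves the ascent set $\{i:a_i<a_{i+1}\}$.*

*Proof.* The toggles that can affect positions $i$ and $i+1$ come in consecutive pairs $\tau_{u+1},\tau_u$, where $u=cn+n-i$. By Lemma 2, each can only lower its letter from $c+1$ to $c$. So such a pair can change the truth of $a_i<a_{i+1}$ only by
$$(c,c+1)\mapsto(c,c)\qquad\text{or}\qquad(c+1,c+1)\mapsto(c,c+1).$$
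In both cases exactly one of the two toggles moves a bead, and between the toggles there are beads at $u+1$ and $u+n$. But then $(u+1,u+n+1)$ and $(u,u+n)$ contain equally many beads. So either both toggles move a bead or neither does, a contradiction. ∎

**Proof of Theorem B.** *Part 1.* By the proof of Lemma 4, every word is uniquely of the form $a=d(w)\oplus\mu$. Its largest letter is $\operatorname{des}P(w)+\mu_1$.

If an unused bead lies below the top of a chain, we may replace that top by it. Hence $a$ has disjoint chains of shape $\lambda$ if and only if its lowest $k$ beads split into such chains. A union of chains is a chain, so this forces the lowest $k$ gaps to be at most $n$. That means that $\mu$ has at most $n-k$ parts. For such $\mu$, the lowest $k$ beads give the subword $d(w|_k)$. Now apply Lemmas 1 and 7 to this subword.

*Part 2.* Work over $\mathbb Q$. We use Griffin's theorem [G, Theorem 3.21] that $R\otimes\mathbb Q$ is isomorphic, as an ungraded $\mathfrak S_n$-module, to the permutation module $\mathbb Q\mathcal W$.

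Let $\mathfrak S_\gamma$ be a Young subgroup. Let $\mathcal D^\gamma$ and $\mathcal W^\gamma$ consist of the words in $\mathcal D$ and $\mathcal W$ that decrease weakly on each block of $\gamma$. For $a\in\mathcal D^\gamma$, the $\mathfrak S_\gamma$-orbit sum of $x^a$ has largest monomial $x^a$. These orbit sums are linearly independent in $R$ by Proposition 5. By Lemma 8 their number is $|\mathcal W^\gamma|$, which is the number of $\mathfrak S_\gamma$-orbits on $\mathcal W$. They therefore form a homogeneous basis of the $\mathfrak S_\gamma$-invariants.

For $a=d(w)\oplus\mu$ we have
$$a_i<a_{i+1}\iff t_i<t_{i+1}\iff n-i\in\operatorname{Des}Q(w).$$
So, for a fixed $(T,\mu)\in\Sigma$, the number of $w$ with $P(w)=T$ and $a\in\mathcal D^\gamma$ is the Kostka number $K_{\operatorname{sh}T,\operatorname{rev}\gamma}=K_{\operatorname{sh}T,\gamma}$. The Hilbert series of the invariants is thus
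$$\langle\operatorname{Frob}_q(R\otimes\mathbb Q),h_\gamma\rangle=\sum_{(T,\mu)\in\Sigma}q^{\operatorname{cocharge}T+|\mu|}K_{\operatorname{sh}T,\gamma}.$$
Since $K_{\nu,\gamma}=\langle s_\nu,h_\gamma\rangle$ and the $h_\gamma$ span the symmetric functions of degree $n$, the formula follows. ∎
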